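\documentclass[oneside,english,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[The exact renormalization group and minimal subtraction]{The exact renormalization group and minimal subtraction to any number of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact renormalization group (ERG) is considered for the $O(N)$ scalar
theory in four dimensions. It is proved that for every $L$ there is a smooth,
compactly supported cut-off function, independent of the coupling and with a
positive propagator, for which the Wilsonian coupling, mass and field
normalization at the scale $k$ equal through $L$ loops those of dimensional
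regularization with $\MS$ subtraction at $\mu=k$. The remaining terms of the
scale dependent effective action can at the same time be made arbitrarily
small. Along a sequence of such cut-offs the solution of the ERG equation
therefore converges, at every loop order, to the local $\MS$ action with
running parameters. The flow involves no continuation in the dimension and no
relation between $\mu$ and $\epsilon$. The same construction determines all
the mass independent schemes that a cut-off can produce. They are
characterized by two conditions at one loop and one at two loops.
\end{abstract}

\maketitle

\section{Introduction}

In Wilson's approach \cite{WK} a theory is followed while its short distance
modes are integrated out. When a smooth cut-off at a scale $k$ selects these
modes, the proper functions obey exact equations of one-loop form, the ERG
equations \cite{Wei78,Pol,Wet,BDM,Mor}. Their solution contains
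interactions of every dimension, and the running of its couplings depends on
the shape of the cut-off.

Most multi-loop calculations use instead dimensional regularization (DR)
\cite{BG,tHV} with modified minimal subtraction, $\MS$. There the action stays
local, and only the coupling, the mass and the normalization of the field
depend on the scale $\mu$. It is natural to ask whether this running is also
produced by some way of integrating out modes.

Trinchero \cite{Tri} proposed to weight the high momentum propagator with
$(p^2/\mu^2)^{-\epsilon/2}$. He argued that the resulting ERG solutions
reproduce the dimensionally regularized diagrams for $\epsilon\to0^-$, if $\mu$
is sent to zero according to a relation with $\epsilon$ that depends on the
number of external legs. The closest result on the running itself is due to
Baldazzi, Percacci and Zambelli \cite{BPZ}. They recover the $\MS$ beta
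functions through two loops from a pseudo-regulator, which is a singular limit
of functions growing with the momentum. More recently, Baumgart \cite{Bau}
obtained the one-loop running without irrelevant couplings by alternating the
exact flow with matching steps. Beretta and Codello \cite{BC} built a
functional flow directly from the poles of DR, and it is now known at two
loops \cite{Cod}. The conversion between Wilsonian and field theoretic
parameters for a given cut-off is studied in \cite{Ell,PR,Son,CDZ}, and minimal
subtraction of an analytic regulator is treated with flow equations in
\cite{KS}. These works do not provide a cut-off whose running couplings are
the $\MS$ ones beyond two loops.

The present work proves that such cut-offs exist at any loop order. Its
results are the following.
\begin{itemize}
\item For each $N$ and $L$ there is a smooth cut-off for which the zero
momentum parameters of the ERG solution at the scale $k$ are the $\MS$
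parameters at $\mu=k$, through $L$ loops. The equality is exact and involves no
limit. In particular the two descriptions have the same beta function and
anomalous dimensions to that order.
\item The cut-off can be chosen so that the rest of the solution is as small
as desired. A sequence of cut-offs then reproduces the running $\MS$ action to
all orders. The identification $\mu=k$ serves for all the proper functions.
\item A mass independent scheme can be obtained from a cut-off at every loop
order if and only if its conversion to $\MS$ satisfies three explicit
conditions.
\end{itemize}
All the statements concern the coefficients of perturbation theory.

The cut-off is built from a standard one by modifying the propagator in
finitely many widely separated momentum shells. Each shell acts on lower
scales as a heavy threshold does \cite{AC}. The running between the shells
carries their one and two-loop effects into all higher orders, much as the
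drift of a linear control system carries a few inputs into all directions. For
this reason no diagram with more than two loops has to be evaluated.

Section 2 introduces the cut-offs and recalls what is needed from DR. Section 3
gives the ERG equations and states the main theorem. Section 4 describes the
two-loop matching and the effect of one shell. The theorem is proved in
section 5 and extended to other schemes in section 6. Section 7 contains the
conclusions. The estimates are proved in three appendices.

\section{Decimation and minimal subtraction}

The field has $N\geq1$ components and its Euclidean action is
\begin{equation}
S[\phi]=\int d^4x\left[\frac{1+z}{2}(\partial\phi)^2+\frac{M+e^ym^2}{2}\phi^2
+\frac{16\pi^2\lambda}{4!}(\phi^2)^2\right].\label{eq:S}
\end{equation}
Here $m^2\geq0$ is a number, while $u=(\lambda,z,y)$ and $M$ are formal
expansion parameters. The usual theory with coupling $g$ and mass $m$ has
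$(u,M)=(g,0,0,0)$. The other parameters are kept because decimation changes
them. The theory studied in \cite{Tri} is the case $N=1$.

\subsection{Cut-off profiles}

Let $t=\log p^2$. A \emph{profile} is a function $h(t)\geq0$, equal to $1$ for
large $t$, such that $c(p)=h(t)/p^2$ is smooth on $\mathbb{R}^4$. The
propagator of the modes that are integrated out is
\[
\Delta(p)=\frac{c(p)}{1+m^2c(p)}.
\]
If $c>0$ everywhere, then $\Delta=(p^2+m^2+R)^{-1}$ with $R=1/c-p^2$. This
regulator $R$ is smooth and has compact support.

Translates are written $h^s(t)=h(t-s)$. A profile $\theta$ with $\theta=0$ for
$t\leq-1$ and $\theta=1$ for $t\geq0$ is fixed throughout.

\subsection{The renormalized proper functions}

Let $\Gamma_n[h](p,m^2;u,M)$ be the proper functions of (\ref{eq:S}) in the
$\MS$ scheme at $\mu=1$. They are computed with the propagator $\Delta$,
treating $\lambda$, $z$, $M$ and $(e^y-1)m^2$ as vertices. They include the
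tree level terms of $S$, but not $R$.

Two standard results of dimensional renormalization are used \cite{tH,BM,Col}.
\begin{itemize}
\item[(a)] The usual mass independent counterterms make every coefficient of
$\Gamma_n[h]$ finite at $d=4$. The coefficients are smooth in the momenta and
in $m^2\geq0$.
\item[(b)] The functions are unchanged if $\mu^2$ is multiplied by $e^t$ and
$(u,M)$ is replaced by $\Phi_t(u,M)$. Here $\Phi_t$ is the flow
\begin{equation}
\frac{d\log\lambda}{dt}=\frac{\beta}{2g}-2\gamma,\qquad
\frac{d\log(1+z)}{dt}=-\gamma,\qquad
\frac{dy}{dt}=\frac{d\log M}{dt}=\gamma_m-\gamma,\label{eq:RG}
\end{equation}
with the $\MS$ functions $\beta,\gamma,\gamma_m$ evaluated at
$g=\lambda/(1+z)^2$.
\end{itemize}
The profile does not affect these results. Indeed $\Delta$ differs from
$\int_0^1e^{-\alpha(p^2+m^2)}d\alpha$ by a Schwartz function. The integral has
the usual behavior at $\alpha\to0$, where the poles arise, and no infrared
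singularity. A line that carries the Schwartz function can be cut open. Its
momentum is then integrated against a polynomially bounded renormalized
amplitude, which gives no new divergence.

Each coefficient of $\Phi_t$ is a polynomial in $t$. The same symbol denotes
the action of $\Phi_t$ on $u$ alone. The lowest orders are \cite{KSF}
\[
\beta=\frac{N+8}{3}g^2-\frac{3N+14}{3}g^3,\quad
\gamma=\frac{N+2}{36}g^2,\quad
\gamma_m=\frac{N+2}{6}g-\frac{5(N+2)}{36}g^2 .
\]
The following constants will appear. All of them are positive.
\begin{gather*}
a=\frac{N+2}{6},\qquad b=a+1=\frac{N+8}{6},\qquad b_2=\frac{5N+22}{9},\qquad
\gamma_2=\frac{N+2}{36},\\
\omega_2=a\Big(\frac{b_2}{b}-1\Big)=\frac{(N+2)(7N+20)}{18(N+8)}.
\end{gather*}

\section{The ERG equations and their initial data}

Write the generating functional of the $\Gamma_n[h]$ as
$\Gamma=\frac12\int\phi(p^2+m^2)\phi+\Gamma_I$. Under a variation of the
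propagator, and up to a field independent term \cite{Wei78,Wet,BDM,Mor},
\begin{equation}
\delta\Gamma=\frac12\operatorname{Tr}\Big[\delta\Delta\;\Gamma_I''\,
(1+\Delta\Gamma_I'')^{-1}\Big].\label{eq:ERG}
\end{equation}
Since $\delta\Delta$ has compact support, the trace is an ordinary four
dimensional integral.

The initial data of (\ref{eq:ERG}) are collected in the map
\begin{equation}
F[h](u,M)=\Big(\frac{\Gamma_4}{16\pi^2},\;\partial_{p^2}\Gamma_2-1,\;
\log\partial_{m^2}\Gamma_2,\;\Gamma_2\Big)\Big|_{p=0,\,m=0},\label{eq:F}
\end{equation}
where all the $O(N)$ indices are taken equal. This is a formal map without
constant term and with unipotent linear part, so it is invertible. The
coefficients of $F[h]$ and of its inverse are polynomials in $h$. Define
\[
P[h](u)=F[h]^{-1}(u,0)=\big(U[h](u),\,M[h](u)\big).
\]
Thus $P[h]$ gives the $\MS$ parameters of the theory with Wilsonian data
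$(u,0)$. Products of maps will always mean composition.

Let $S_t(u,M)=(u,e^tM)$ and $\Psi_t=S_{-t}\Phi_t$. With $\kappa^2=e^t$,
property (b) and dimensional analysis give
\begin{equation}
\Gamma_n[h^t](p,m^2;u,M)=\kappa^{4-n}\,
\Gamma_n[h]\big(p/\kappa,m^2/\kappa^2;\Psi_t(u,M)\big),\label{eq:scal}
\end{equation}
and hence
\begin{equation}
F[h^t]=S_tF[h]\Psi_t,\qquad U[h^t]=\Phi_{-t}U[h].\label{eq:scalF}
\end{equation}

Now fix an $\MS$ theory, with running parameters determined by
\[
k\partial_kg=\beta(g),\qquad k\partial_k\log m=\gamma_m(g),\qquad
k\partial_k\log Z=-2\gamma(g),
\]
and introduce the regulator $R_k=Z(k)\,k^2\,r(p^2/k^2)$. Equation
(\ref{eq:ERG}) takes the familiar form
$\partial_k\Gamma_k=\frac12\operatorname{Tr}[\partial_kR_k(\Gamma_k''+R_k)^{-1}]$.
Choosing $\mu=k$ and rescaling the field, its solution reads
\begin{equation}
\Gamma_{k,n}=Z(k)^{n/2}k^{4-n}\sum_{l\geq0}g(k)^{l+n/2-1}\,
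\Gamma_n^{(l)}\big(p/k,\,m^2(k)/k^2\big).\label{eq:loops}
\end{equation}
The $l$-loop functions $\Gamma_n^{(l)}$ depend only on $r$ and $N$. The terms
with $l=0$ add up to the running $\MS$ action,
\[
S^{\MS}_k=\int d^4x\left[\frac{Z(k)}{2}\big((\partial\phi)^2+m^2(k)\phi^2\big)
+\frac{16\pi^2g(k)Z(k)^2}{4!}(\phi^2)^2\right].
\]

\begin{thm}\label{thm:main}
Let $N\geq1$, $L\geq2$ and $\delta>0$. There is a smooth function $r$ on
$[0,\infty)$, with compact support and with $x+r(x)>0$, such that for
$1\leq l\leq L$:
\begin{itemize}
\item[(i)] $\Gamma_2^{(l)}$, $\partial_{p^2}\Gamma_2^{(l)}$,
$\partial_{m^2}\Gamma_2^{(l)}$ and $\Gamma_4^{(l)}$ vanish at $p=0$, $m=0$;
\item[(ii)] $|\Gamma_n^{(l)}(p,m^2)|\leq\delta$ for $2\leq n\leq2L$,
$|p_i|\leq L$ and $0\leq m\leq L$.
\end{itemize}
\end{thm}

The Wilsonian coupling, mass and field normalization are read off from the
quantities in (i), with the zero mass normalization of \cite{Wei73}. Part (i)
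says that they equal $g(k)$, $m(k)$ and $Z(k)$ through $L$ loops, and that no
mass of order $k$ is generated. They therefore run with the $\MS$ functions to
that order, and the factor $Z(k)$ in $R_k$ is the usual wave function factor
of the massless flow.

Part (ii), with $\delta=1/L$ and $L\to\infty$, gives
\begin{equation}
\Gamma_k\longrightarrow S^{\MS}_k\label{eq:limit}
\end{equation}
at every loop order and for every proper function, locally uniformly in the
momenta and the mass.

\section{Loop expansion}

In what follows $O_j$ stands for a formal series in $(\lambda,z)$ whose terms
have total degree at least $j$.

\subsection{The initial data at two loops}

Consider the $\MS$ values of the zero momentum integrals
\[
I=\int c^2,\qquad I'=\int p^2c^3,\qquad W=\int c^2\,(c*c),
\]
with the measure $16\pi^2d^4p/(2\pi)^4$ for each loop. Let $J$ be $-2$ times
the derivative with respect to $p^2$ of the renormalized sunrise integral
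$c*c*c$ at $p=0$, and let $K=W-I^2/2$.

The map $U[h]^{-1}$ is obtained by adjusting $M$ so that $\Gamma_2$ vanishes at
$p=0$, $m=0$. At lowest order this requires
\begin{equation}
M=-a\lambda\int(h-1)e^t\,dt+\lambda\,O_1,\label{eq:tad}
\end{equation}
and this value cancels the tadpole insertions. The remaining diagrams give, at
$p=0$ and $m=0$,
\begin{align*}
\Gamma_4/16\pi^2&=\lambda-b\lambda^2(I-2I'z)
+\lambda^3\Big(\frac{N^2+6N+20}{36}I^2+b_2W\Big)+\lambda^2O_2,\\
\partial_{p^2}\Gamma_2&=1+z+\gamma_2J\lambda^2+O_3,\\
e^{-y}\partial_{m^2}\Gamma_2&=1-a\lambda(I-2I'z)+\lambda^2(a^2I^2+aW)+O_3.
\end{align*}
The coefficient of $\lambda^3$ in the first line equals $b^2I^2+b_2K$. It is
convenient to use the variables
\[
\xi=1/\lambda,\qquad z,\qquad\omega=y-\frac ab\log\lambda .
\]
Inverting the expressions above shows that $U[h]$ acts as
\begin{equation}
\begin{aligned}
\xi&\mapsto\xi-b(I-2I'z)+b_2K\lambda+O_2,\\
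z&\mapsto z-\gamma_2J\lambda^2+O_3,\\
\omega&\mapsto\omega+\omega_2K\lambda^2+O_3.
\end{aligned}\label{eq:type}
\end{equation}
A map of this form will be said to have \emph{type} $(I,I',J,K)$. Types add
under composition, because such a map changes $\lambda$ and $z$ only by $O_2$.

In the same variables the flow (\ref{eq:RG}) is
\begin{equation}
\frac{d\xi}{dt}=-b+2bz+b_2\lambda+O_2,\quad
\frac{dz}{dt}=-\gamma_2\lambda^2+O_3,\quad
\frac{d\omega}{dt}=\omega_2\lambda^2+O_3.\label{eq:RG2}
\end{equation}
Thus $\Phi_t$ has type $(t,t,t,t)$. The departure of a map from a change of
scale is measured at this order by its \emph{defects},
\[
(d_1,d_2,d_3)=(I'-I,\;J-I,\;K-I).
\]

\subsection{The effect of a distant momentum shell}

A \emph{layer} is a smooth function $\ell(t)>0$ such that $\ell-1$ has compact
support. Multiplying a profile by $\ell^{t_1}$ modifies the propagator in a
shell around $p^2=e^{t_1}$.

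A family of profiles is called \emph{bounded} if
$|\partial^wc(p)|\leq B_w(1+|p|)^{-2-|w|}$ for all $w$, with the same constants
for all its members. The symbol $\cO_t(\varepsilon)$ denotes a formal series
each of whose coefficients is at most $C\varepsilon(1+t)^q$ in modulus. The
constants $C$ and $q$ may depend on the coefficient and on the family. The next
proposition is proved in appendix B.

\begin{prop}\label{prop:dec}
Each layer $\ell$ determines a formal map
$\mathcal{D}_\ell(u)=(D_\ell(u),M_\ell(u))$, with $\mathcal{D}_1(u)=(u,0)$,
which has the following property. Let $h$ belong to a bounded family, with
$h=1$ for $t\geq t_*$, where $t_*\geq0$. Then for large $t_1-t_*$,
\begin{equation}
\Psi_{t_1}P[h\,\ell^{t_1}]=\mathcal{D}_\ell\,\Phi_{t_1}U[h]
+\cO_{t_1}\big(e^{-(t_1-t_*)/12}\big).\label{eq:dec}
\end{equation}
When $\ell-1$ varies in a bounded subset of $C_c^\infty$, the coefficients of
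$\mathcal{D}_\ell$ are bounded and the estimate is uniform. Moreover
\begin{equation}
D_\ell=\lim_{t\to\infty}U[\theta^{-t}\ell]\,U[\theta^{-t}]^{-1}.\label{eq:Dlim}
\end{equation}
\end{prop}

\subsection{Layers with prescribed two-loop data}

By (\ref{eq:Dlim}) the map $D_\ell$ has the form (\ref{eq:type}). Its type and
its defects will be called those of the layer. The following is proved in
appendix C.

\begin{prop}\label{prop:layers}\
\begin{itemize}
\item[(i)] There is a family of layers, all with the same value $I=I_*$, which
is parametrized by its defects $(d_1,d_2,d_3)$ in a neighborhood of $0$.
\item[(ii)] Given any real numbers $I_0,e_2,e_3$, there is a family of layers
with $I=I_0$ which is parametrized by $(d_2,d_3)$ in a neighborhood of
$(e_2,e_3)$.
\end{itemize}
Both families are smooth, and for both $\ell-1$ lies in a finite dimensional
subspace of $C_c^\infty$.
\end{prop}

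\section{The ERG solution is the running $\MS$ action to any number of loops}

This section proves theorem \ref{thm:main}. The main step is to find a profile
with $c>0$ such that
\begin{equation}
\Phi_{-I[h]}P[h](g,0,0)=\big(g+O(g^{L+2}),\,O(g^{L+1}),\,O(g^{L+1}),\,
O(g^{L+1})\big).\label{eq:goal}
\end{equation}
This means that the theory with Wilsonian data $(g,0,0,0)$ is the $\MS$ theory
with parameters $(g,0,0,0)$ at the scale
\[
k=e^{-I[h]/2},
\]
up to corrections that begin at $L+1$ loops. Part (i) of the theorem then holds
for the function $r$ defined by $k^2r(p^2/k^2)=1/c(p)-p^2$.

\subsection{The profile}

Fix a profile $h_0$, equal to $1$ for $t\geq0$, whose propagator $c_0$ is
positive everywhere and constant near $p=0$. Fix also a number $\tau$, which
will be chosen in section \ref{sec:rest}. For large $T$ set
\begin{equation}
h=h_0\prod_{j=0}^{L-2}\ell_j^{\,t_j},\qquad t_j=jT+\sqrt T.\label{eq:h}
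\end{equation}
The layers with $j\geq1$ come from proposition \ref{prop:layers}(i), and their
defects are called $d_{1j},d_{2j},d_{3j}$. The layer $\ell_0$ comes from
proposition \ref{prop:layers}(ii), with $I_0=\tau-I[h_0]-(L-2)I_*$ and with
$(e_2,e_3)$ opposite to the defects $(d_2,d_3)$ of $U[h_0]$. Let $d_{20}$ and
$d_{30}$ be the sums of these defects for $\ell_0$ and $U[h_0]$.

The $3L-4$ numbers $d=(d_{ij})$ are free parameters in a small closed ball
centered at $0$, which does not depend on $T$. The profiles (\ref{eq:h}) form a
bounded family. Since the shells are disjoint, $I[h]=\tau$.

Applying (\ref{eq:dec}) to one layer after another gives
\[
U[h]=\big(\Phi_{-t_{L-2}}D_{\ell_{L-2}}\Phi_{t_{L-2}}\big)\cdots
\big(\Phi_{-t_0}D_{\ell_0}\Phi_{t_0}\big)U[h_0]+\cO_T\big(e^{-\sqrt T/12}\big).
\]
Write $D_{\ell_j}=\Phi_{I[\ell_j]}E_j$ and $U[h_0]=\Phi_{I[h_0]}E$. Each of the
maps $E_j$ and $E$ has a type of the form $(0,d_1,d_2,d_3)$. Moving the changes
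of scale to the left,
\begin{equation}
\Phi_{-\tau}U[h]=\big(\Phi_{-t'_{L-2}}E_{L-2}\Phi_{t'_{L-2}}\big)\cdots
\big(\Phi_{-t'_0}E_0\Phi_{t'_0}\big)E+\cO_T\big(e^{-\sqrt T/12}\big),
\label{eq:prod}
\end{equation}
where $t_j'-t_j$ does not depend on $T$. The product describes a trajectory of
(\ref{eq:RG2}) which jumps at $t=0$ and at each $t_j'$, and is then run back to
$t=0$.

\subsection{The coupling, the field and the mass normalization}

Let $(\xi',z',\omega')$ be the image of $u=(g,0,0)$ under $\Phi_{-I[h]}U[h]$.
Put $g=\bar g/T$ and define three series in $\bar g$,
\begin{equation}
\alpha=T(\xi'-\xi),\qquad\zeta=T^2z',\qquad\rho=T^2(\omega'-\omega).
\label{eq:azr}
\end{equation}
Their coefficients are called $\alpha_n,\zeta_n,\rho_n$. For any profile,
(\ref{eq:type}) implies that $\zeta$ and $\rho$ begin at order $\bar g^2$, that
$\alpha_0=0$, and that $\omega_2\alpha_1=b_2\rho_2$. The first three components
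of (\ref{eq:goal}) are therefore equivalent to the $3L-4$ equations
\begin{equation}
\mathcal{E}\equiv(\zeta_2,\dots,\zeta_L;\ \rho_2,\dots,\rho_L;\
\alpha_2,\dots,\alpha_{L-1})=0.\label{eq:E}
\end{equation}

\begin{prop}\label{prop:lin}
As $T\to\infty$, $\mathcal{E}$ converges uniformly in $d$ to $\mathcal{L}d$,
where $\mathcal{L}$ is an invertible matrix.
\end{prop}

\begin{proof}
The error in (\ref{eq:prod}) decreases faster than any power of $T$ and can be
dropped. Consider first the trajectory $\Phi_t(g,0,0)$, which has no jumps, and
put $t=T\bar t$, $\lambda=\bar\lambda/T$, $z=\bar z/T$. By (\ref{eq:RG2}),
\[
\frac{d\bar\lambda}{d\bar t}=b\bar\lambda^2+O(1/T),\qquad
\frac{d\bar z}{d\bar t}=-\gamma_2\bar\lambda^2+O(1/T).
\]
Truncated at any order in $\bar g$, these equations and those below form finite
triangular systems, which are polynomial in $1/T$. Their solutions converge
uniformly on bounded intervals of $\bar t$. In the limit,
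\begin{equation}
\bar\lambda(\bar t)=\frac{\bar g}{1-b\bar t\bar g},\qquad
\bar z(\bar t)=-\frac{\gamma_2\,\bar t\,\bar g^2}{1-b\bar t\bar g}.\label{eq:LL}
\end{equation}

Write the deviation of the trajectory with jumps from this one as
\[
(\delta\xi,\delta z,\delta\omega)=(\alpha/T,\ \zeta/T^2,\ \rho/T^2).
\]
Then $\delta\lambda=O(T^{-3})$, and (\ref{eq:RG2}) gives between the jumps
\[
\frac{d\alpha}{d\bar t}=2b\zeta+O(1/T),\qquad
\frac{d\zeta}{d\bar t}=O(1/T),\qquad\frac{d\rho}{d\bar t}=O(1/T).
\]
By (\ref{eq:type}), a map of type $(0,d_1,d_2,d_3)$ adds to
$(\alpha,\zeta,\rho)$ the vector
\[
\big(2b\,d_1\bar z+b_2d_3\bar\lambda,\ -\gamma_2d_2\bar\lambda^2,\
\omega_2d_3\bar\lambda^2\big)+O(1/T).
\]
All the higher loop terms of the layers are contained in this $O(1/T)$, which
is uniform in $d$ by proposition \ref{prop:dec}.

In the limit the jumps occur at $\bar t=j$. Both $E$ and $E_0$ act at
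$\bar t=0$. There $\bar z=0$, so their defects $d_1$ drop out. After running
back to $\bar t=0$ the series (\ref{eq:azr}) tend to
\begin{gather*}
\zeta=-\gamma_2\sum_{j=0}^{L-2}d_{2j}\bar\lambda(j)^2,\qquad
\rho=\omega_2\sum_{j=0}^{L-2}d_{3j}\bar\lambda(j)^2,\\
\alpha=2b\sum_{j=1}^{L-2}d_{1j}\bar z(j)
+\sum_{j=0}^{L-2}\Big(b_2d_{3j}\bar\lambda(j)
+2b\gamma_2\,j\,d_{2j}\bar\lambda(j)^2\Big).
\end{gather*}
Expanding (\ref{eq:LL}), for $0\leq n\leq L-2$,
\[
\zeta_{n+2}=-\gamma_2(n+1)b^n\sum_{j=0}^{L-2}j^nd_{2j},\qquad
\rho_{n+2}=\omega_2(n+1)b^n\sum_{j=0}^{L-2}j^nd_{3j},
\]
and for $1\leq n\leq L-2$,
\[
\alpha_{n+1}=-2\gamma_2b^n\sum_{j=1}^{L-2}j^nd_{1j}
+(\text{terms linear in }d_{2j},d_{3j}).
\]
The matrix $\mathcal{L}$ is block triangular. Its three diagonal blocks are
Vandermonde matrices, up to non-zero factors in their rows and columns.
\end{proof}

\subsection{The mass of order $k$}

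It remains to cancel the first $L$ coefficients of $M[h](g,0,0)$. Removing
power terms with a cut-off of variable sign is an old device \cite{PV,PS}. Here
it is done with one more layer, so distant and so weak that it hardly affects
$\mathcal{E}$.

Keep $T$ fixed. Choose $v\in C_c^\infty$ with $\int ve^tdt=1$, and for large $s$
and small $\sigma\in\mathbb{R}^L$ put
\[
\tilde h=h\Big(1+\sum_{n=0}^{L-1}\sigma_nv^{s+n}\Big).
\]
Each coefficient of $P[\tilde h]$ is a polynomial in $\sigma$, of degree bounded
independently of $s$. By (\ref{eq:dec}) the same is true of $\mathcal{D}_\ell$
for this layer. A bound for such a polynomial on a fixed ball gives a bound for
each of its coefficients, so (\ref{eq:dec}) may be expanded in $\sigma$. At
$u=(g,0,0)$ this gives $U[\tilde h]=U[h]+\cO_s(|\sigma|)$ and
\begin{equation}
M[\tilde h]=M[h]+\sum_n\sigma_ne^{s+n}\Big(A(s+n)+\cO_s(e^{-s/12})\Big)
+\cO_s(e^s|\sigma|^2).\label{eq:M}
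\end{equation}
Here
\[
A(s)=Y(s)^{-1}\,\partial_\varepsilon M_{1+\varepsilon v}\big(\Phi_sU[h](g,0,0)\big)
\Big|_{\varepsilon=0},
\]
and $Y(s)$ is the factor by which $\Phi_s$ multiplies $M$ along the trajectory
that starts at $U[h](g,0,0)$.

The coefficient $A_l(s)$ of $g^l$ in $A(s)$ is a polynomial in $s$. Its leading
term is found by putting $g=\bar g/s$ and letting $s\to\infty$. By
(\ref{eq:tad}),
$\partial_\varepsilon M_{1+\varepsilon v}=-a\lambda+\lambda O_1$. By
(\ref{eq:RG}) and (\ref{eq:LL}), $Y(s)\to(1-b\bar g)^{-a/b}$. Since $b=a+1$,
\[
sA(s)\longrightarrow-a\,\bar g\,(1-b\bar g)^{-1/b}.
\]
No coefficient of positive order vanishes on the right. Hence $A_l$ has degree
exactly $l-1$, with a leading coefficient independent of $d$. The $L\times L$
matrix $\mathcal{A}_{ln}=A_l(s+n)$ then has a constant non-zero determinant,
again of Vandermonde form. Its inverse is polynomially bounded in $s$.

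Let $\mathbf{M}[h]\in\mathbb{R}^L$ collect the coefficients of $g,\dots,g^L$ in
$M[h](g,0,0)$. For $\sigma'$ in the unit ball of $\mathbb{R}^L$ take
\[
\sigma_n=e^{-s-n}\big[\mathcal{A}^{-1}(\sigma'-\mathbf{M}[h])\big]_n=\cO_s(e^{-s}).
\]
As $s\to\infty$, equation (\ref{eq:M}) gives $\mathbf{M}[\tilde h]\to\sigma'$.
Also $I[\tilde h]\to\tau$ and $\mathcal{E}[\tilde h]\to\mathcal{E}[h]$. These
limits are uniform in $(d,\sigma')$.

Take first $T$ and then $s$ large. By proposition \ref{prop:lin}, the
continuous map
\[
(d,\sigma')\mapsto\big(d-\mathcal{L}^{-1}\mathcal{E}[\tilde h],\
\sigma'-\mathbf{M}[\tilde h]\big)
\]
is then uniformly small, so it sends the product of the two balls into itself.
Brouwer's theorem gives a fixed point, at which $\mathcal{E}[\tilde h]=0$ and
$\mathbf{M}[\tilde h]=0$. The profile $\tilde h$ has a positive propagator and
satisfies (\ref{eq:goal}). This proves part (i).

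\subsection{The remaining terms}\label{sec:rest}

The construction works for every $\tau$ and for all large $T$. The profiles
$\tilde h$ and $h_0$ agree for $t\leq\sqrt T-\mathrm{const}$. Compare their
proper functions at the same Wilsonian data $(g,0,0,0)$, for $|p_i|\leq1$ and
$m\leq1$. By proposition \ref{prop:bounds} of appendix A, at $\kappa=0$, the
difference of each loop coefficient tends to zero with all its derivatives when
$T\to\infty$ at fixed $\tau$.

For $T$ large enough, the coefficients with $l\leq L$ and $n\leq2L$, and their
derivatives up to fourth order, are thus bounded by a constant that depends on
$h_0$, $N$ and $L$, but not on $\tau$. For $l\geq1$ the data (\ref{eq:F}) of
these coefficients vanish. By Taylor's formula they are $O((|p|+m)^3)$ for
$n=2$, $O(|p|+m)$ for $n=4$, and $O(1)$ for $n\geq6$.

By (\ref{eq:goal}) these coefficients are $k^{4-n}\Gamma_n^{(l)}(p/k,m^2/k^2)$.
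It follows that $|\Gamma_n^{(l)}|\leq Ck$ on the domain of part (ii), provided
that $Lk\leq1$, with $C$ independent of $\tau$. Since $k$ is arbitrarily close
to $e^{-\tau/2}$, a large $\tau$ gives part (ii). The proof of theorem
\ref{thm:main} is complete.

\section{Other mass independent schemes}

A mass independent scheme is specified by expressing the $\MS$ parameters, at
the same scale, in terms of its own coupling $g$:
\[
u_*(g)=\big(g+l_1g^2+l_2g^3+\cdots,\ \ z_1g+z_2g^2+\cdots,\ \
y_1g+y_2g^2+\cdots\big).
\]
A cut-off \emph{realizes} the scheme through $L$ loops if it has $c>0$ and
$P[h](g,0,0)=(u_*(g),0)$ with the accuracy of (\ref{eq:goal}).

\begin{thm}
For any $L\geq2$, the scheme $u_*$ is realized through $L$ loops by some cut-off
if and only if
\begin{equation}
z_1=0,\qquad y_1=\frac ab\,l_1,\qquad
y_2=\frac{a}{2b}\,l_1^2+\frac{a}{b_2}\,(l_2-l_1^2).\label{eq:cond}
\end{equation}
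\end{thm}

\begin{proof}
Along the curve $u_*$,
\begin{align*}
\xi&=\frac1g-l_1+(l_1^2-l_2)g+O(g^2),\\
\omega+\frac ab\log g&=\Big(y_1-\frac abl_1\Big)g
+\Big(y_2-\frac ab\big(l_2-\tfrac12l_1^2\big)\Big)g^2+O(g^3).
\end{align*}
Conditions (\ref{eq:cond}) therefore say that $u_*(g)$ is the image of
$(g,0,0)$ under a map of the form (\ref{eq:type}), with $I=l_1/b$,
$J=-z_2/\gamma_2$ and $K=(l_1^2-l_2)/b_2$. This shows that they are necessary.

Conversely, assume (\ref{eq:cond}) and form the series (\ref{eq:azr}) for the
curve $\Phi_{-I}u_*$. Their $l$-loop coefficients carry a factor $T^{2-l}$. The
corresponding vector $\mathcal{E}_*$ thus tends to $\mathcal{L}d_*$, where the
only components of $d_*$ that can be non-zero are $d_{20}=J-I$ and
$d_{30}=K-I$. By proposition \ref{prop:layers}(ii), the ball of parameters in
section 5 can be centered at $d_*$. The argument given there then solves
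$\mathcal{E}[\tilde h]=\mathcal{E}_*$ and $\mathbf{M}[\tilde h]=0$. By
(\ref{eq:scalF}), the translate of $\tilde h$ by $I[\tilde h]-I$ realizes
$u_*$.
\end{proof}

\section{Conclusions and outlook}

\begin{itemize}
\item To any given loop order, $\MS$ is a Wilsonian scheme for the $O(N)$
theory. It is produced in four dimensions by a smooth cut-off with a positive
propagator, and the scale of DR is the scale of decimation.
\item For $m>0$ the regulator disappears as $k\to0$. Through $L$ loops, the flow
with Wilsonian data $g,m$ at $k=\mu$ thus ends at the $\MS$ proper functions
with the same $g$, $m$ and $\mu$. This replaces the relations between $\mu$ and
$\epsilon$ of \cite{Tri}, and (\ref{eq:limit}) extends the correspondence to the
whole flow.
\item Two features of theorem \ref{thm:main} cannot be removed, in agreement
with the one-loop obstruction in \cite{BPZ}. The function $r$ must change sign,
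since $r\geq0$ makes the integral in (\ref{eq:tad}) negative. The bound $\delta$
cannot be zero for $n=6$, since $\Gamma_6^{(1)}(0,0)$ is proportional to
$\int c^3>0$.
\item Beyond (\ref{eq:cond}), the matching coefficients satisfy no relation that
holds for all the cut-offs considered here.
\item The result is an existence theorem. The cut-off depends on $N$ and $L$ and
extends over a very wide range of momenta. It is left open whether a single
cut-off satisfies part (i) at all orders, and whether the construction extends
to gauge theories.
\end{itemize}

\section*{Appendix A}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

\emph{Bounds on the solutions of the ERG equations.} The method is that of
Polchinski \cite{Pol}, in the form given by Keller, Kopper and Salmhofer
\cite{KKS}. The proof is included because uniformity in the profile is needed.

Put $h_\kappa=\theta^{2\log\kappa}h$ for $\kappa\geq1$, and
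$h_\kappa=(1-\kappa)h+\kappa\theta h$ for $0\leq\kappa\leq1$. Let
$\bar\kappa=\max(\kappa,1)$. Denote by $\Gamma_n^\kappa$ the function
$\Gamma_n[h_\kappa]$ evaluated at the parameters $F[h]^{-1}(u,M)$. It is a
series in its initial data $(u,M)$ at $\kappa=0$. Below, $\partial^w$ acts on
the momenta and on $m^2$, each derivative in $m^2$ counts twice in $|w|$, and
$D=4-n-|w|$.

\begin{prop}\label{prop:bounds}
Let $h$ vary in a bounded family and let $B\geq1$. For $|p_i|\leq B\bar\kappa$
and $m\leq B\bar\kappa$, each coefficient of $\Gamma_n^\kappa$ satisfies
\begin{equation}
|\partial^w\Gamma_n^\kappa|\leq C\,\bar\kappa^{D}(1+\log\bar\kappa)^q.
\label{eq:A1}
\end{equation}
If two profiles of the family agree for $|p|\leq\Lambda$, where $\Lambda\geq1$,
the difference of their functions $\partial^w\Gamma_n^\kappa$ satisfies
(\ref{eq:A1}) with an additional factor $(\bar\kappa/\Lambda)^{1/2}$.
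\end{prop}

\begin{proof}
On any domain of the stated kind, the propagator $\Delta_\kappa$ of $h_\kappa$
obeys
\[
|\partial^w\Delta_\kappa|\leq C\bar\kappa^{-2-|w|},\qquad
|\partial^w\partial_\kappa\Delta_\kappa|\leq C\bar\kappa^{-3-|w|}.
\]
Moreover $\partial_\kappa\Delta_\kappa$ is supported in $|p|\leq\bar\kappa$. By
(\ref{eq:ERG}), $\partial_\kappa\Gamma_n^\kappa$ is a sum of one-loop rings. One
line of each ring is $\partial_\kappa\Delta_\kappa$, the other lines are
$\Delta_\kappa$, and the vertices are taken from $\Gamma_I$. All the momenta in
a ring are at most $(nB+1)\bar\kappa$.

The bound is proved for all $B$ at once, by induction on the degree in $(u,M)$.
At a fixed degree the induction runs downwards in $n$, since the functions
vanish for large $n$. The ring with one vertex contains $\Gamma_{n+2}$ at the
same degree. The other rings contain only lower degrees, because $\Gamma_I$ has
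no term of degree zero. The induction hypothesis therefore gives
\begin{equation}
|\partial_\kappa\partial^w\Gamma_n^\kappa|\leq
C\bar\kappa^{D-1}(1+\log\bar\kappa)^q.\label{eq:A2}
\end{equation}

Suppose that $D<0$. For large $\kappa$ the profile $h_\kappa$ is a translate of
$\theta$, so (\ref{eq:scal}) shows that $\partial^w\Gamma_n^\kappa\to0$ at fixed
$p$ and $m$. Integrating (\ref{eq:A2}) from infinity gives (\ref{eq:A1}).

Suppose that $D\geq0$. At $p=0$, $m=0$ and $\kappa=0$ the derivative is either
zero by symmetry or fixed by the data (\ref{eq:F}). Integrating (\ref{eq:A2})
from $\kappa=0$ gives (\ref{eq:A1}) at $p=0$, $m=0$. The bound extends to the
whole domain, in decreasing order of $|w|$, by means of
\[
f(p,m^2)=f(0,0)+\int_0^1\big(p\cdot\partial_pf+m^2\partial_{m^2}f\big)
\big|_{(\sigma p,\sigma m^2)}\,d\sigma,
\]
where only the derivatives of $f$ are evaluated at the rescaled point.

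For two profiles, write the difference of each ring as a sum of terms in which a
single factor is a difference. A difference of propagators vanishes unless
$(nB+1)\bar\kappa\geq\Lambda$, so it obeys its bound with the additional factor
$(\bar\kappa/\Lambda)^{1/2}$. A difference of vertices does so by induction.
Hence (\ref{eq:A2}) holds with this factor. The boundary values of the
difference vanish, and the integrals from infinity still converge because
$D+\frac12<0$ for $D\leq-1$. The same steps then prove the second statement.
\end{proof}

\section*{Appendix B}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

\emph{Decoupling of a layer: proof of proposition \ref{prop:dec}.} A coefficient
of a composition of formal maps is a polynomial in finitely many coefficients of
the factors. Composition with maps that are $\cO_t(1)$ therefore preserves an
error $\cO_t(\varepsilon)$, $\varepsilon\leq1$, between two such maps. This is
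used repeatedly.

Let $h=1$ for $t\geq t_*$, and take $\kappa^2=e^{t'}$ with $t'\geq t_*+1$. Then
$h_\kappa=\theta^{t'}$. By (\ref{eq:scalF}) and (\ref{eq:A1}),
\[
F[\theta]\Psi_{t'}F[h]^{-1}=S_{-t'}F[h_\kappa]F[h]^{-1}=\cO_{t'}(1).
\]
The choice $t'=t_*+1$ gives
\begin{equation}
\Psi_{t_*}F[h]^{-1}=\cO_{t_*}(1).\label{eq:B1}
\end{equation}

Now let $t'$ lie in the middle third of $[t_*,t_1]$. Put $\sigma=t_1-t'$,
$\varepsilon=e^{-(t_1-t_*)/12}$ and $\iota(u)=(u,0)$. The profiles $h$ and
$h\ell^{t_1}$ agree below $\Lambda=\mathrm{const}\cdot e^{t_1/2}$, and
$(\kappa/\Lambda)^{1/2}\leq C\varepsilon$. The second part of proposition
\ref{prop:bounds} and (\ref{eq:scalF}) give
\begin{equation}
F[\theta\ell^\sigma]\,\Psi_{t'}P[h\ell^{t_1}]=F[\theta]\,\Psi_{t'}P[h]
+\cO_{t_1}(\varepsilon).\label{eq:B2}
\end{equation}
By (\ref{eq:B1}) the mass component of $\Psi_{t'}P[h]$ is
$\cO_{t_1}(e^{t_*-t'})$. So $\Psi_{t'}P[h]$ can be replaced by
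$\iota\,\Phi_{t'}U[h]$ in (\ref{eq:B2}).

Applied to the profile $\theta\ell^\sigma$, (\ref{eq:B1}) also shows that
$\Psi_\sigma F[\theta\ell^\sigma]^{-1}=\cO_\sigma(1)$. Acting with this map on
(\ref{eq:B2}) yields
\begin{equation}
\Psi_{t_1}P[h\ell^{t_1}]=G_\sigma\Phi_{t_1}U[h]+\cO_{t_1}(\varepsilon),\qquad
G_\sigma=\Psi_\sigma F[\theta\ell^\sigma]^{-1}F[\theta]\,\iota\,\Phi_{-\sigma}.
\label{eq:B3}
\end{equation}
The map $G_\sigma$ does not depend on $h$, and the left hand side does not
depend on $\sigma$.

Take in particular $h=\theta$, $t_*=0$ and $t_1=3\sigma$, and compare two
admissible choices of $t'$. Since $U[\theta]$ is invertible,
\[
G_{\sigma'}-G_\sigma=\cO_\sigma(e^{-\sigma/4})\qquad
\text{for }\sigma\leq\sigma'\leq2\sigma.
\]
Hence $G_\sigma$ has a limit $\mathcal{D}_\ell$, with
$G_\sigma-\mathcal{D}_\ell=\cO_\sigma(e^{-\sigma/4})$. Inserting this in
(\ref{eq:B3}), where $\sigma\geq(t_1-t_*)/3$, proves (\ref{eq:dec}).

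All the constants depend on $\ell$ only through the support of $\ell-1$ and
bounds on its derivatives. For $\ell=1$ one has $G_\sigma=\iota$. Finally,
(\ref{eq:dec}) with $h=\theta$ gives
$D_\ell=\lim\Phi_tU[\theta\ell^t]U[\theta]^{-1}\Phi_{-t}$, which is
(\ref{eq:Dlim}) by (\ref{eq:scalF}).\qed

\section*{Appendix C}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

\emph{The two-loop data of a layer.} In this appendix $\Gamma$ is Euler's
function, $\gamma_E$ is Euler's constant and $\mathcal{J}_1$ is the Bessel
function.

Write the Fourier transform of $h/p^2$ as $H(s)/4\pi^2x^2$, with
$x^2=4e^{-2\gamma_E-s}$. The profile $h=1$ corresponds to $H=1$. For a layer
$\ell=1+v$ one has $H=1+V$, where
\begin{equation}
V=|x|\int_0^\infty\mathcal{J}_1(p|x|)\,v\,dp.\label{eq:C1}
\end{equation}
The formula for the Fourier transform of a power of $p^2$ shows that
$v=e^{i\nu t}$ is mapped to $V=e^{i\vartheta(\nu)}e^{i\nu s}$, with
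\[
e^{i\vartheta(\nu)}=e^{2i\gamma_E\nu}\,\frac{\Gamma(1+i\nu)}{\Gamma(1-i\nu)}.
\]
The phase is real. It satisfies $\vartheta=O(\nu^3)$ at the origin and
$\vartheta'=2\log|\nu|+O(1)$ at infinity. Consequently $V$ is a Schwartz function
of $s$, and
\begin{equation}
\begin{gathered}
\int V=\int v,\qquad\int V^2=\int v^2,\qquad\int sV=\int tv,\\
\int tv^2-\int sV^2=Q(v)\equiv\int\vartheta'(\nu)\,|\hat v(\nu)|^2\frac{d\nu}{2\pi}.
\end{gathered}\label{eq:C2}
\end{equation}

The angular average of $e^{ipx}$ is $\chi(t-s)$, where
$\chi(t)=e^{\gamma_E-t/2}\mathcal{J}_1(2e^{t/2-\gamma_E})$. It obeys
$|\chi|\leq1$, and $\chi-1_{t<0}$ decays exponentially at both ends. From
$\int e^{\sigma t}\chi\,dt=e^{2\gamma_E\sigma}\Gamma(\sigma)/\Gamma(2-\sigma)$
it follows that
\begin{equation}
\int(\chi-1_{t<0})\,dt=1.\label{eq:C3}
\end{equation}

\begin{prop}
Let $f=\ell^2-1$ and $\tilde f=2V+V^2$. The type of the layer is
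\begin{gather}
I=\int(\ell^2-1),\qquad I'=\int(\ell^3-1),\qquad J=I'+\int V^3-\int v^3,
\nonumber\\
K=2I-\frac12I^2+\iint f(t)\,\chi(t-s)\,\tilde f(s)\,dt\,ds-Q(v).\label{eq:C4}
\end{gather}
\end{prop}

\begin{proof}
By (\ref{eq:Dlim}), each entry is the limit for $T\to\infty$ of the difference
between its values for the profiles $\eta\ell$ and $\eta$, where
$\eta=\theta^{-T}$. For large $T$ one has $\eta\ell=\eta+v$. The overall
counterterms cancel in these differences. This gives $I$ and $I'$ at once.

In position space the difference of the sunrise terms is
$\int[(H_\eta+V)^3-H_\eta^3]\,ds$. The function $H_\eta$ is uniformly bounded and
tends to $1$ pointwise. With (\ref{eq:C2}) this gives $J$.

Let $\mathcal{B}_h(t)$ be the renormalized bubble $c*c$. Then
$\mathcal{B}_{\eta\ell}-\mathcal{B}_\eta=\int\chi(t-s)\tilde f_T(s)\,ds$, with
$\tilde f_T=2H_\eta V+V^2$, and
\[
W[\eta\ell]-W[\eta]=\int f\,\mathcal{B}_{\eta\ell}\,dt
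+\int ds\,\tilde f_T(s)\int\eta(t)^2\chi(t-s)\,dt.
\]
On the support of $f$, $\mathcal{B}_\eta$ tends to the massless $\MS$ bubble
$2-t$. The first term thus tends to $\int(2-t)f+\iint f\chi\tilde f$.

The $\MS$ value of $I[\eta]$ is $1+\lim_{t\to\infty}(\int_{-\infty}^t\eta^2-t)$.
By (\ref{eq:C3}), the inner integral in the second term is then
$I[\eta]+s+o(1)$, with a remainder bounded by $C+|s|$. Parseval's identity gives
$\int\tilde f_T=I$. The second term is therefore
$I[\eta]\,I+\int s\tilde f+o(1)$. Subtracting
$\frac12(I[\eta]+I)^2-\frac12I[\eta]^2$ and using (\ref{eq:C2}) gives $K$.
\end{proof}

\begin{prop}\label{prop:wide}
For the stretched layer $\ell(t/n)$, $K=n\int(\ell^4-1)+o(n)$ as $n\to\infty$,
uniformly for $\ell-1$ in bounded subsets of $C_c^\infty$.
\end{prop}

\begin{proof}
Since $|\vartheta'|\leq C\nu^2$, the stretched layer has $Q(v)=O(1/n)$,
$\|V-v\|_2=O(n^{-5/2})$ and $\|t(V-v)\|_2=O(n^{-3/2})$. Hence
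$\|\tilde f-f\|_1=O(n^{-2})$, while $\|f\|_1=O(n)$. So $\tilde f$ can be replaced
by $f$ in (\ref{eq:C4}).

The part $1_{t<s}$ of the kernel then contributes $I^2/2$, which cancels. By
(\ref{eq:C3}) the rest contributes $n\int(\ell^2-1)^2+o(n)$. Adding
$2I=2n\int(\ell^2-1)$ gives the result.
\end{proof}

\begin{prop}\label{prop:osc}
There are sequences $v_n^K$ and $v_n^J$ in $C_c^\infty$, supported in a fixed
interval and tending to zero uniformly, for which $(Q(v),\int V^3)$ tends to
$(1,0)$ and to $(0,1)$ respectively.
\end{prop}

\begin{proof}
Take $v_n^K=(\log n)^{-1/2}\psi(t)\cos nt$, with $\psi\in C_c^\infty$ and
$\int\psi^2=1$. Its Fourier transform decreases rapidly away from $\nu=\pm n$.
Hence $Q\to1$. Also $\int V^3\to0$, because three such frequencies cannot add up
to zero.

For the second sequence let $p=e^{t/2}$ and
\[
v_n^J=n^{-1/6}\sqrt p\;\varphi(p)\cos(np-3\pi/4),
\]
where $\varphi\geq0$ belongs to $C_c^\infty(0,\infty)$ and is positive on
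$[1,2]$. From $|\vartheta'|\leq C(1+\nu^2)^{1/8}$ and H\"older's inequality,
\[
|Q(v_n^J)|\leq C\|v_n^J\|_2^{7/4}\|v_n^J\|_{H^1}^{1/4}=O(n^{-1/12}).
\]

Write $x$ for $|x|$. For $x\leq1$, (\ref{eq:C1}) gives $|V|\leq Cn^{-1/6}x^2$.
For $x\geq1$ use $\mathcal{J}_1(y)=\operatorname{Re}[e^{i(y-3\pi/4)}j(y)]$, where
$j(y)\sim\sqrt{2/\pi y}$ and the $i$-th derivative of $j$ is $O(y^{-1/2-i})$. Two
integrations by parts in (\ref{eq:C1}) give
\[
|V|\leq Cn^{-1/6}x^{1/2}(1+|x-n|)^{-2}.
\]
At $x=n+y$ with $y$ fixed,
\[
n^{-1/3}V\to V_\infty(y)=(2\pi)^{-1/2}\int\varphi(p)\cos py\,dp.
\]
By dominated convergence, $\int V^3ds=2\int V^3dx/x\to2\int V_\infty^3dy$. This
limit is positive, because the Fourier transform of $V_\infty$ is non-negative
and is positive at the frequencies $1,1,-2$. A rescaling of $\varphi$ makes it
equal to $1$.
\end{proof}

\begin{prop}\label{prop:open}
Let $\ell$ be a non-constant layer of type $(I,I',J,K)$. Let $J_1$ be arbitrary
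and let $K_1<K$. Then there is a smooth family of layers, lying in a finite
dimensional space, which is parametrized by its type in a neighborhood of
$(I,I',J_1,K_1)$.
\end{prop}

\begin{proof}
Consider first functions $v$ supported in a fixed interval. Apart from $\int V^3$
and $Q(v)$, all the terms in the type are continuous in the uniform norm of $v$.
For the double integral in (\ref{eq:C4}) this follows from $\|V\|_2=\|v\|_2$ and
from
\[
\int\chi(t-s)V(s)\,ds=\int\min(1,e^{t'-t})\,v(t')\,dt'.
\]
The last identity expresses the angular average
$\langle(p-q)^{-2}\rangle=1/\max(p^2,q^2)$.

Add to a fixed $v$ a multiple of one of the sequences of proposition
\ref{prop:osc}. The cross terms in $\int V^3$ and in $Q$ tend to zero, since the
sequences tend to zero in $L^2$. In the limit, adding $\sigma v_n^K$ only lowers
$K$ by $\sigma^2$, and adding $\sigma v_n^J$ only raises $J$ by $\sigma^3$.

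The gradients of $I$ and $I'$ are $2\ell$ and $3\ell^2$. They are independent
because $\ell$ is not constant. Choose $v_1,v_2\in C_c^\infty$ along which the
Jacobian of $(I,I')$ is invertible, and consider
\[
\ell+\sigma_1v_1+\sigma_2v_2+\sigma_3v^K_{n_3}+\sigma_4v^J_{n_4}+\sigma_5v^J_{n_5}.
\]
Its type is a polynomial in $\sigma$ of degree at most four. Let $n_5$, $n_4$ and
$n_3$ tend to infinity in this order. The polynomial converges, and hence
converges with its derivatives, to the type of $\ell+\sigma_1v_1+\sigma_2v_2$
plus $(0,0,\sigma_4^3+\sigma_5^3,-\sigma_3^2)$.

This limit takes the value $(I,I',J_1,K_1)$ at a point with
$\sigma_1=\sigma_2=0$ and $\sigma_3\sigma_4\neq0$. There its Jacobian in
$\sigma_1,\dots,\sigma_4$ is invertible. For suitably large $n_3,n_4,n_5$ the
same value is therefore attained at a nearby regular point, where the layer is
still positive. The inverse function theorem gives the family.
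\end{proof}

\begin{proof}[Proof of proposition \ref{prop:layers}]
(i) A dip followed by a bump of adjustable height gives a non-constant layer with
$\int\ell^2(\ell-1)=0$. Its stretched versions have $I'=I$. By proposition
\ref{prop:wide} they also have
\[
K-I=n\int(\ell^4-\ell^2)+o(n)=n\int\ell^2(\ell-1)^2+o(n),
\]
which is positive for large $n$. Proposition \ref{prop:open} then provides all
the types near $(I,I,I,I)$. Keeping the first entry fixed gives the family.

(ii) Take a non-constant layer with $\int(\ell^2-1)=0$, and $\psi\in C_c^\infty$
with $\int\psi=1$. Stretch the layer $(\ell^2+I_0\psi/n)^{1/2}$ by the factor $n$.
The result has $I=I_0$ and $K=n\int(\ell^2-1)^2+o(n)$, which exceeds $I_0+e_3$
for large $n$. Proposition \ref{prop:open} applies with $J_1=I_0+e_2$ and
$K_1=I_0+e_3$. Keeping the first two entries fixed gives the family.
\end{proof}

\begin{thebibliography}{99}

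\bibitem{WK} K.~G. Wilson and J.~Kogut, The renormalization group and the
$\epsilon$ expansion, Phys. Rept. 12 (1974) 75.

\bibitem{Wei78} S.~Weinberg, Critical phenomena for field theorists, in
\emph{Understanding the Fundamental Constituents of Matter}, Plenum, 1978, p.~1.

\bibitem{Pol} J.~Polchinski, Renormalization and effective Lagrangians, Nucl.
Phys. B 231 (1984) 269.

\bibitem{Wet} C.~Wetterich, Exact evolution equation for the effective potential,
Phys. Lett. B 301 (1993) 90.

\bibitem{BDM} M.~Bonini, M.~D'Attanasio and G.~Marchesini, Perturbative
renormalization and infrared finiteness in the Wilson renormalization group: the
massless scalar case, Nucl. Phys. B 409 (1993) 441.

\bibitem{Mor} T.~R. Morris, The exact renormalization group and approximate
solutions, Int. J. Mod. Phys. A 9 (1994) 2411.

\bibitem{BG} C.~G. Bollini and J.~J. Giambiagi, Dimensional renormalization: the
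number of dimensions as a regularizing parameter, Nuovo Cim. B 12 (1972) 20.

\bibitem{tHV} G.~'t Hooft and M.~Veltman, Regularization and renormalization of
gauge fields, Nucl. Phys. B 44 (1972) 189.

\bibitem{Tri} R.~Trinchero, The exact renormalization group and dimensional
regularization, arXiv:2202.03294.

\bibitem{BPZ} A.~Baldazzi, R.~Percacci and L.~Zambelli, Functional
renormalization and the $\MS$ scheme, Phys. Rev. D 103 (2021) 076012,
arXiv:2009.03255.

\bibitem{Bau} M.~Baumgart, The sawtooth renormalization group, arXiv:2612.27384.

\bibitem{BC} P.~Beretta and A.~Codello, Rethinking dimensional regularization in
critical phenomena, arXiv:2604.25103; Functional dimensional regularization,
arXiv:2609.25238.

\bibitem{Cod} A.~Codello, Functional dimensional regularization at two loops,
arXiv:2612.15600.

\bibitem{Ell} U.~Ellwanger, The running gauge coupling in the exact
renormalization group approach, arXiv:hep-ph/9702309.

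\bibitem{PR} M.~Pernici and M.~Raciti, Wilsonian flow and mass-independent
renormalization, Nucl. Phys. B 531 (1998) 560.

\bibitem{Son} H.~Sonoda, On the relation between RG and ERG, J. Phys. A 40 (2007)
5733.

\bibitem{CDZ} A.~Codello, M.~Demmel and O.~Zanusso, Scheme dependence and
universality in the functional renormalization group, Phys. Rev. D 90 (2014)
027701.

\bibitem{KS} C.~Kopper and V.~A. Smirnov, Analytic regularization and minimal
subtraction for $\phi^4_4$ with flow equations, Z. Phys. C 59 (1993) 641.

\bibitem{AC} T.~Appelquist and J.~Carazzone, Infrared singularities and massive
fields, Phys. Rev. D 11 (1975) 2856.

\bibitem{tH} G.~'t Hooft, Dimensional regularization and the renormalization
group, Nucl. Phys. B 61 (1973) 455.

\bibitem{BM} P.~Breitenlohner and D.~Maison, Dimensional renormalization and the
action principle, Commun. Math. Phys. 52 (1977) 11.

\bibitem{Col} J.~C. Collins, \emph{Renormalization}, Cambridge University Press,
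1984.

\bibitem{KSF} H.~Kleinert and V.~Schulte-Frohlinde, \emph{Critical Properties of
$\phi^4$-Theories}, World Scientific, 2001.

\bibitem{Wei73} S.~Weinberg, New approach to the renormalization group, Phys. Rev.
D 8 (1973) 3497.

\bibitem{PV} W.~Pauli and F.~Villars, On the invariant regularization in
relativistic quantum theory, Rev. Mod. Phys. 21 (1949) 434.

\bibitem{PS} A.~Padilla and R.~G.~C. Smith, Smoothed asymptotics: from number
theory to QFT, arXiv:2401.10981.

\bibitem{KKS} G.~Keller, C.~Kopper and M.~Salmhofer, Perturbative renormalization
and effective Lagrangians in $\Phi^4_4$, Helv. Phys. Acta 65 (1992) 32.

\end{thebibliography}

\end{document}
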